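\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\te}{\theta}
\newcommand{\sig}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Local limit theorem for complex zeros]{A local limit theorem for the zeros of the Gaussian entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05 Secondary: 60G55, 30B20}
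\keywords{local limit theorem, Gaussian entire function, random zeros, Edgeworth expansion, rigidity.}

\begin{abstract}\noindent
The number $n(A)$ of zeros of the Gaussian entire function in a large set $A$ is known to be asymptotically normal. We determine the asymptotics of the individual probabilities $P\{n(A)=k\}$. They satisfy a local limit theorem with the best possible rate, together with Edgeworth expansions of all orders. The estimates hold uniformly over all Borel sets of finite area, with no assumption on the shape or the boundary of the set.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A sum $N$ of independent Bernoulli variables with arbitrary parameters, having mean $m$ and variance $\sig^2$, obeys the classical estimate
\begin{equation}\label{1.1}
\sup_{k\in\bbZ}\Big|\sig P\{N=k\}-\frac1{\sqrt{2\pi}}e^{-(k-m)^2/2\sig^2}\Big|\leq\frac C\sig
\end{equation}
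with an absolute constant $C$ (see \cite{Pi}). The number of points that a determinantal process with a Hermitian kernel places in a set is distributed as such a sum \cite{HKPV}. Hence a local limit theorem holds, for example, for the eigenvalues of the Ginibre ensemble; see Forrester and Lebowitz \cite{FL}. We will show that (\ref{1.1}) is also true for the other basic planar process with repulsion, the zero set of the Gaussian entire function
\begin{equation}\label{1.2}
f(z)=\sum_{k=0}^\infty\zeta_k\frac{z^k}{\sqrt{k!}},
\end{equation}
where the $\zeta_k$ are independent standard complex Gaussian variables.

Fluctuations of these zeros have been studied extensively. Forrester and Honner \cite{FH} found that the variance of the number of zeros in a large smooth domain is proportional to the perimeter. Sodin and Tsirelson \cite{ST} proved the central limit theorem for smooth linear statistics. Nazarov and Sodin \cite{NS1}, \cite{NS2} extended it to rough test functions and to the number of zeros in measurable domains of large area. Large fluctuations in discs were described in \cite{NSV}. These results do not give the probability of a single typical value, and as far as we know no local limit theorem was available even for discs. The zeros of (\ref{1.2}) are not determinantal, in contrast to those of the power series studied in \cite{PV}, so the Bernoulli representation cannot be used.

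For dependent variables, a common way to bound the characteristic function away from the origin is to condition on most of the randomness. The function then splits into factors, and one shows that many of these are strictly less than one in modulus. Versions of this device appear in \cite{DT}, \cite{GH}, \cite{PP} and \cite{HK}, and we apply it to the white noise that generates $f$. The difficulty is to produce a change of the count by exactly one. A local change of the noise moves all the zeros at once, and for a rough set arbitrarily small displacements affect the count. Moreover, by the rigidity theorem of Ghosh and Peres \cite{GP}, one cannot add, remove or move a single zero while keeping the others in place.

We deal with this in two steps. First, we compare the set $A$ with a small translate $A+v$. If $v$ is chosen properly, the symmetric difference of the two sets is locally so thin that zeros fall into it one at a time. By stationarity, the resulting unit jumps of $n(A+v)-n(A)$ give information about $n(A)$ itself. This settles the case of unions of squares that are not too small. Second, we show that the structure of $A$ on very fine scales has almost no effect on the law of $n(A)$. For this we move two zeros in opposite directions, which rigidity allows.

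Section \ref{sec2} contains the statements, and Section \ref{sec3} the estimates of the variance and the cumulants. In Section \ref{sec4} we deduce the main theorem from three lemmas, whose proofs occupy Sections \ref{sec5}--\ref{sec7}.

\section{Preliminaries and main results}\label{sec2}

Let $\cZ$ be the zero set of $f$. It is a simple point process of intensity $1/\pi$. It is stationary, since $f(z+v)e^{-z\bar v-|v|^2/2}$ has the same law as $f(z)$ for each $v\in\bbC$ (see \cite{HKPV}). We write $n(h)=\sum_{w\in\cZ}h(w)$ and $n(A)=n(\bbI_A)$, where $\bbI_A$ is the indicator of $A$. The area of $A$ is denoted by $|A|$, and $D(x,r)$ is the open disc with center $x$ and radius $r$. Integrals over the plane are taken with respect to area. The letters $c,C$ denote positive constants that may change from line to line and never depend on $A$.

We will use two results of Nazarov and Sodin. By Theorem 1.1 of \cite{NS1}, for every real $h\in L^1\cap L^2$,
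\begin{equation}\label{2.1}
c\int|\hat h(\xi)|^2\min(|\xi|^4,1)d\xi\leq\Var n(h)\leq C\int|\hat h(\xi)|^2\min(|\xi|^4,1)d\xi .
\end{equation}
By \cite{NS2}, the correlation functions $\rho_k$ of $\cZ$ and the truncated correlation functions $\rho_k^T$ satisfy
\begin{equation}\label{2.2}
\rho_k\leq C_k\quad\mbox{and}\quad|\rho_k^T(z_1,...,z_k)|\leq C_k\exp\big(-c_k\max_{i,j}|z_i-z_j|^2\big).
\end{equation}
In particular, $En(B)^k\leq C_k(|B|+|B|^k)$ for every Borel set $B$.

From now on $A$ is a Borel set with $0<|A|<\infty$. Let $\ka_m$ be the $m$-th cumulant of $n(A)$, so that $\ka_1=|A|/\pi$, and put $\sig^2=\ka_2$. The role of the perimeter will be played by
\[
b(A)=\int_{|v|\leq1}d(v)dv,\quad\mbox{where}\quad d(v)=|A\triangle(A+v)|.
\]

\begin{theorem}\label{thm2.1}
For all such sets $A$ and all $m\geq2$,
\begin{equation}\label{2.3}
cb(A)\leq\sig^2\leq Cb(A),\qquad|\ka_m|\leq C_m\sig^2,\qquad|A|\leq C(\sig^2+\sig^4).
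\end{equation}
\end{theorem}

Thus $\sig>0$. Since also $b(A)\leq2\pi|A|$, we have $\sig\to\infty$ if and only if $|A|\to\infty$. This preparatory theorem is close to known arguments. A lower bound for the variance in terms of the area appears in \cite{NS1}, and the use of sum rules to bound cumulants by boundary terms goes back to Martin and Yalcin \cite{MY}.

Set $\la_m=\ka_m/\sig^2$ and define polynomials $P_j$ by the formal identity
\begin{equation}\label{2.4}
\exp\Big(\sum_{m\geq3}\frac{\la_m}{m!}u^m\ve^{m-2}\Big)=\sum_{j\geq0}P_j(u)\ve^j.
\end{equation}
By (\ref{2.3}) the coefficients of each $P_j$ are bounded uniformly in $A$. With $g(x)=(2\pi)^{-1/2}e^{-x^2/2}$ put
\[
\cE_s(x)=\sum_{j=0}^s\sig^{-j}P_j\Big(-\frac d{dx}\Big)g(x)\quad\mbox{and}\quad x_k=\frac{k-|A|/\pi}\sig .
\]
For instance, $\cE_0=g$ and $\cE_1(x)=g(x)\big(1+\frac{\la_3}{6\sig}(x^3-3x)\big)$. Our main result is the following.

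\begin{theorem}\label{thm2.2}
For each integer $s\geq0$ there is a constant $C_s$ such that for every Borel set $A\subset\bbC$ with $0<|A|<\infty$,
\begin{equation}\label{2.5}
\sup_{k\in\bbZ}\big|\sig P\{n(A)=k\}-\cE_s(x_k)\big|\leq C_s\sig^{-s-1}.
\end{equation}
In particular, (\ref{1.1}) holds for $N=n(A)$ with an absolute constant.
\end{theorem}

The set $A$ may be unbounded, disconnected or fractal. The theorem yields a rate in the central limit theorem that is uniform over all sets. It also yields log-concavity near the mean, a property that serves as the starting point of the proof in the determinantal case \cite{FL}.

\begin{corollary}\label{cor2.3}
(i) For every $A$ as above,
\[
\sum_{k\in\bbZ}\Big|P\{n(A)=k\}-\frac{g(x_k)}\sig\Big|\leq\frac C\sig,\qquad
\sup_x\Big|P\Big\{\frac{n(A)-\ka_1}\sig\leq x\Big\}-\int_{-\infty}^xg\Big|\leq\frac C\sig .
\]
(ii) For each $T$ there is $a_T$ such that if $|A|\geq a_T$ and $|x_k|\leq T$ then
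\[
P\{n(A)=k\}^2>P\{n(A)=k-1\}P\{n(A)=k+1\}.
\]
\end{corollary}

\begin{remark}\label{rem2.4}
The rate $1/\sig$ in (\ref{1.1}) cannot be improved. Let $A$ consist of $N$ discs of area $a/N$ whose centers are at mutual distances at least $N$. By (\ref{2.2}) and formula (\ref{3.2}) below, every cumulant of $n(A)$ tends to $a/\pi$ as $N\to\infty$. So there are sets with arbitrarily large $\sig$ and with $\la_3$ close to $1$. For these sets, (\ref{2.5}) with $s=1$ shows that the left hand side of (\ref{1.1}) is at least $c/\sig$.
\end{remark}

\section{Variance and cumulants}\label{sec3}

Here we prove Theorem \ref{thm2.1}. The function $d$ is even and subadditive. For $|v|\leq1$ average the inequality $d(v)\leq d(u)+d(v-u)$ over $u\in D(0,1)\cap D(v,1)$, a set of area greater than $1$. This gives $d(v)\leq2b(A)$, and therefore
\begin{equation}\label{3.1}
d(v)\leq2(1+|v|)b(A)\quad\mbox{for all }v\in\bbC.
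\end{equation}
Since $\int|A\cap(A+v)|dv=|A|^2$, there is $v$ with $|v|\leq|A|^{1/2}$ and $|A\cap(A+v)|\leq|A|/2$. For this $v$ we have $d(v)\geq|A|$, so (\ref{3.1}) yields $|A|\leq C(b(A)+b(A)^2)$.

Fix for the rest of the paper a smooth radial probability density $\beta$ supported in $D(0,1)$, and put
\[
\psi=\bbI_A*\beta .
\]
As $|1-\hat\beta(\xi)|\leq C\min(|\xi|^2,1)$, it follows from (\ref{2.1}) that $u=\bbI_A-\psi$ satisfies $\|u\|_2^2\leq C\sig^2$. The gradient of $\psi$ is bounded by an absolute constant, so there is $c_0>0$ such that $|\psi(z)-\psi(z-v)|\leq\frac12$ whenever $|v|\leq c_0$. For such $v$ and $z\in A\triangle(A+v)$ we get $|u(z)-u(z-v)|\geq\frac12$, whence $d(v)\leq16\|u\|_2^2$. By subadditivity, $b(A)\leq C\sig^2$.

It remains to show that $|\ka_m|\leq C_mb(A)$ for $m\geq2$. For bounded integrable $h_1,...,h_m$ the joint cumulant of the corresponding statistics is
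\begin{equation}\label{3.2}
\ka(n(h_1),...,n(h_m))=\sum_{\{J_1,...,J_l\}}\int\rho_l^T(z_1,...,z_l)\prod_{p=1}^l\prod_{i\in J_p}h_i(z_p)\,dz_1\cdots dz_l,
\end{equation}
where the sum runs over all partitions of $\{1,...,m\}$. Take a smooth compactly supported $\chi$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and let $\chi_R=\chi(\cdot/R)$. By (\ref{2.1}), $\Var n(\chi_R)\leq CR^{-2}$. The Cauchy--Schwarz inequality then shows that $\ka(n(A),...,n(A),n(\chi_R))\to0$ as $R\to\infty$.

Apply (\ref{3.2}) with $h_1=\cdots=h_{m-1}=\bbI_A$ and $h_m=\bbI_A-\chi_R$, and let $R\to\infty$. By (\ref{2.2}) and dominated convergence, $\ka_m$ equals the right hand side of (\ref{3.2}) with $h_m=-\bbI_{A^c}$. In each nonvanishing term one variable ranges over $A$ and another over $A^c$. Integrating out the remaining variables and using (\ref{3.1}), we obtain
\[
|\ka_m|\leq C_m\int_A\int_{A^c}e^{-c_m|z-w|^2}dwdz\leq C_m\int d(v)e^{-c_m|v|^2}dv\leq C_mb(A),
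\]
and Theorem \ref{thm2.1} follows. \qed

\section{Local limit theorem}\label{sec4}

If $\sig$ is bounded by a constant then (\ref{2.5}) is immediate from (\ref{2.3}), so we may assume that $\sig$ is large. Put
\[
\vf(\te)=Ee^{i\te(n(A)-|A|/\pi)}.
\]
For $L\geq1$ we call $A$ \emph{$L$-regular} if it is a finite union of cells of a square grid of some mesh $\eta\in[\sig^{-L},1]$. The proof rests on the following three lemmas. In the first two, $K,L\geq1$ are arbitrary integers, $A$ is $L$-regular, $\sig\geq\sig_0(K,L)$, and $C$ may depend on $K$ and $L$.

\begin{lemma}\label{lem4.1}
Let $N=50(K+2)$. Then for $|\te|\leq\sig^{-1/25}$,
\[
\Big|\vf(\te)-\exp\Big(\sum_{m=2}^N\frac{\ka_m}{m!}(i\te)^m\Big)\Big|\leq C\sig^{-K}.
\]
\end{lemma}

\begin{lemma}\label{lem4.2}
For $|\te|\leq\pi$,
\[
|\vf(\te)|\leq2\exp\big(-c\te^2\sig^2/\log^6\sig\big)+C\sig^{-K}.
\]
\end{lemma}

\begin{lemma}\label{lem4.3}
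There are absolute constants $\eta_0,C>0$ with the following property. For every Borel set $A$ of finite area $a\geq1$ and every $\eta\in(0,\eta_0]$ there is a union $A'$ of cells of a square grid of mesh $\eta$ such that $|A'|\leq3a$ and
\[
\sup_k|P\{n(A)=k\}-P\{n(A')=k\}|\leq Ca^2\eta^{1/3}.
\]
\end{lemma}

Assuming these lemmas, we first prove (\ref{2.5}) for $L$-regular sets, with a constant depending on $s$ and $L$. Take $K=s+2$. By Fourier inversion,
\begin{align*}
\sig P\{n(A)=k\}&=\frac1{2\pi}\int_{-\pi\sig}^{\pi\sig}e^{-itx_k}\vf(t/\sig)dt,\\
\cE_s(x_k)&=\frac1{2\pi}\int_{-\infty}^\infty e^{-itx_k}e^{-t^2/2}\sum_{j=0}^s\sig^{-j}P_j(it)dt.
\end{align*}
The range $|t|>\sig^{24/25}$ contributes $O(\sig^{-s-1})$ to the first integral by Lemma \ref{lem4.2}, and clearly also to the second. For $|t|\leq\sig^{24/25}$, Lemma \ref{lem4.1} gives
\[
\vf(t/\sig)=e^{-t^2/2+U(1/\sig)}+O(\sig^{-s-2}),\qquad U(\ve)=\sum_{m=3}^N\frac{\la_m}{m!}(it)^m\ve^{m-2}.
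\]
By (\ref{2.3}), $|U(\ve)|\leq t^2/4$ for $0\leq\ve\leq1/\sig$. Hence Taylor's formula in $\ve$ and (\ref{2.4}) yield
\[
e^{-t^2/2}\Big|e^{U(1/\sig)}-\sum_{j=0}^s\sig^{-j}P_j(it)\Big|\leq C\sig^{-s-1}(1+|t|)^Ce^{-t^2/4}.
\]
Integration over $|t|\leq\sig^{24/25}$ gives (\ref{2.5}).

Now let $A$ be an arbitrary Borel set with $\sig$ large, so that $1\leq|A|\leq C\sig^4$. Let $A'$ be given by Lemma \ref{lem4.3} with $\eta=\sig^{-L}$. Splitting the sums that define the moments at a level $M\geq1$, we see that for $m\leq s+2$,
\[
|En(A)^m-En(A')^m|\leq CM^{m+1}\sig^{8-L/3}+C\sig^{4m+4}/M.
\]
Choose $M$ to be a large power of $\sig$, and then choose $L$ large. In this way the right hand side becomes smaller than any prescribed negative power of $\sig$. Cumulants are polynomials in the moments, and the $m$-th moments are $O(\sig^{4m})$. So we can fix $L=L(s)$ such that the point probabilities and the first $s+2$ cumulants of $n(A)$ and $n(A')$ differ by $O(\sig^{-s-2})$.

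In particular, $A'$ is $(L+1)$-regular, so (\ref{2.5}) holds for $A'$. Regarded as a function of $(\ka_1,...,\ka_{s+2})$, the quantity $\sig^{-1}\cE_s(x_k)$ has partial derivatives bounded uniformly in $k$ on the convex set where $\ka_2\geq1$ and $|\ka_m|\leq C_m\ka_2$ for $3\leq m\leq s+2$. Its values for $A$ and $A'$ therefore differ by $O(\sig^{-s-2})$, and Theorem \ref{thm2.2} follows. \qed

We turn to Corollary \ref{cor2.3}. Part (i) is trivial for $\sig\leq1$. For $\sig>1$ apply (\ref{2.5}) with $s=1$ to the $O(\sig^{3/2})$ values of $k$ with $|x_k|\leq\sig^{1/2}$, and note that $\sum_k|\cE_1(x_k)-g(x_k)|\leq C$. By Chebyshev's inequality the other values of $k$ have total probability at most $1/\sig$, and their total Gaussian weight is $O(1/\sig)$ as well. This proves the first estimate. The second follows on comparing the sums of $g(x_k)/\sig$ with integrals of $g$.

For (ii), the case $s=2$ of (\ref{2.5}) gives $\log(\sig P\{n(A)=k\})=\log\cE_2(x_k)+O(\sig^{-3})$ when $|x_k|\leq T+1$. On this interval $(\log\cE_2)''=-1+O(1/\sig)$. So the second difference of $\log P\{n(A)=k\}$ equals $-\sig^{-2}+O(\sig^{-3})$, which is negative for large $\sig$. \qed

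\section{Regular sets: small frequencies}\label{sec5}

Throughout this section and the next, $A$ is $L$-regular, $\sig$ is large and
\[
r=\log\sig .
\]
A quantity is called \emph{negligible} if for every $K$ it is bounded by $C_{K,L}\sig^{-K}$, uniformly in $A$ and in any points, test functions and frequencies involved. By (\ref{2.3}), $A$ consists of at most $C\sig^{2L+4}$ cells, and
\begin{equation}\label{5.1}
d(v)\leq4|A||v|/\eta\leq C\sig^{L+4}|v|.
\end{equation}

Let $W$ be a standard complex white noise on $\bbC$, and let $\cF(B)$ be the $\sig$-algebra generated by its restriction to $B$. A comparison of covariances shows that we may realize $f$ as $f(z)=e^{|z|^2/2}F(z)$, where
\begin{equation}\label{5.2}
F(z)=\frac1{\sqrt\pi}\int e^{-|z-u|^2/2+i\operatorname{Im}(z\bar u)}W(du).
\end{equation}
Each $F(z)$ is standard complex Gaussian. The counting measure of $\cZ$ equals $\frac1{2\pi}\Delta\log|f|$, so for smooth compactly supported $h$,
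\begin{equation}\label{5.3}
n(h)=\frac1\pi\int h+\frac1{2\pi}\int\Delta h\,\log|F|.
\end{equation}

Let $F_1(z)$ be the part of the integral (\ref{5.2}) taken over $D(z,r-1)$. Then $F(z)-F_1(z)$ is Gaussian with variance $e^{-(r-1)^2}$. We have $|\log x-\log y|\leq|x-y|(x^{-1}+y^{-1})$ for $x,y>0$, and the variables $|F(z)|^{-1}$ and $|F_1(z)|^{-1}$ are bounded in $L^{3/2}$. Thus by H\"older's inequality,
\begin{equation}\label{5.4}
E\big|\log|F(z)|-\log|F_1(z)|\big|\leq Ce^{-(r-1)^2/2}.
\end{equation}
The next lemma is a form of the almost independence property used in \cite{NSV} and \cite{NS1}. We write $B^r$ for the open $r$-neighborhood of $B$.

\begin{lemma}\label{lem5.1}
Let $h$ be a bounded real Borel function with bounded support which vanishes outside $B$. Suppose that
\begin{equation}\label{5.5}
\|h\|_1\leq\sig^{L+5}\quad\mbox{and}\quad\|h-h(\cdot-v)\|_1\leq\sig^{L+5}|v|\quad\mbox{for all }v.
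\end{equation}
Then there is a real $\cF(B^r)$-measurable variable $Y$ such that $E|n(h)-Y|$ is negligible.
\end{lemma}

Indeed, let $\ve=e^{-r^2/100}$ and let $h_\ve$ be the convolution of $h$ with $\ve^{-2}\beta(\cdot/\ve)$. Then $E|n(h)-n(h_\ve)|\leq\|h-h_\ve\|_1\leq\sig^{L+5}\ve$ and $\|\Delta h_\ve\|_1\leq C\ve^{-2}\sig^{L+5}$. Define $Y$ by the right hand side of (\ref{5.3}), with $h_\ve$ and $F_1$ in place of $h$ and $F$. By (\ref{5.4}),
\[
E|n(h)-Y|\leq C\sig^{L+5}\big(\ve+\ve^{-2}e^{-(r-1)^2/2}\big),
\]
which is negligible. \qed

Next we write $n(A)$ as a sum of local terms whose total size is of the order of the variance rather than of the area. For $j\in\bbZ^2$ let $Q_j$ be the half-open unit square centered at $j$, and set
\[
X_j=n\big((\bbI_A-\psi)\bbI_{Q_j}\big)+\frac1{2\pi}\int_{Q_j}\Delta\psi\,\log|F|.
\]
We keep only those $j$ for which $Q_j$ meets the $1$-neighborhood of $A$. There are at most $C\sig^{2L+4}$ of them, and the other $X_j$ vanish. By (\ref{5.3}), $\sum_jX_j=n(A)-|A|/\pi$. Since $\int\beta=1$ and $\int\Delta\beta=0$,
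\[
\|\bbI_A-\psi\|_1+\|\Delta\psi\|_1\leq\int\big(\beta(v)+|\Delta\beta(v)|\big)d(v)dv\leq C\sig^2.
\]
Hence $\sum_jE|X_j|\leq C\sig^2$. Also $E|X_j|^m\leq C_m$ for all $m$, by (\ref{2.2}) and because $\Delta\psi$ is bounded.

By (\ref{5.1}), the function $(\bbI_A-\psi)\bbI_{Q_j}$ satisfies (\ref{5.5}). So by Lemma \ref{lem5.1} and (\ref{5.4}), $X_j$ is at a negligible $L^1$ distance from an $\cF(D(j,r+1))$-measurable variable. Let $Y_j$ be the nearest point of $[-\sig^{1/100},\sig^{1/100}]$ to this variable. In view of the moment bounds, $E|X_j-Y_j|$ is still negligible. So is $E|X_j-Y_j|^m$ for each fixed $m$, by the Cauchy--Schwarz inequality. Setting $S=\sum_jY_j$, we conclude that
\begin{equation}\label{5.6}
\big\|n(A)-|A|/\pi-S\big\|_{L^m}\ \mbox{is negligible for each $m$,}\quad\mbox{and}\quad\sum_jE|Y_j|\leq C\sig^2.
\end{equation}

We now show that $Ee^{zS}$ has no zeros in the disc $|z|\leq\sig^{-1/50}$, using an induction of the kind introduced by Dobrushin \cite{Do}. Call two indices adjacent if their distance is at most $2r+2$. Each index is adjacent to at most $D=O(r^2)$ indices, itself included. Two families of the $Y_j$ with no adjacency between them are independent. For $|z|\leq\sig^{-1/50}$, the variables $V_j=e^{zY_j}-1$ satisfy $|V_j|\leq2|zY_j|\leq(4eD)^{-1}$. Put $Z(J)=E\prod_{j\in J}(1+V_j)$. We claim that $Z(J)\neq0$ and
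\begin{equation}\label{5.7}
\Big|\frac{Z(J)}{Z(J\setminus\{j\})}-1\Big|\leq4E|V_j|\leq\frac1{2D}\quad\mbox{for all }j\in J.
\end{equation}

Expand the product and group the terms according to the connected component $\Gamma$ of $j$. This gives
\[
Z(J)-Z(J\setminus\{j\})=\sum_\Gamma E\Big(\prod_{i\in\Gamma}V_i\Big)Z(J\setminus\bar\Gamma).
\]
Here $\Gamma$ runs over the connected subsets of $J$ containing $j$, and $\bar\Gamma$ is the set of all indices adjacent to an element of $\Gamma$. There are at most $(eD)^{l-1}$ such sets $\Gamma$ of size $l$. For each of them the induction hypothesis yields
\[
|Z(J\setminus\bar\Gamma)|\leq\big(1-\tfrac1{2D}\big)^{-Dl}|Z(J\setminus\{j\})|\leq2^l|Z(J\setminus\{j\})|.
\]
So the left hand side of (\ref{5.7}) is at most $E|V_j|\sum_{l\geq1}2^l4^{1-l}=4E|V_j|$, which proves the claim.

Summing the logarithms of the ratios in (\ref{5.7}) and using (\ref{5.6}), we find that $\log Ee^{zS}$ is analytic and bounded by $C\sig^2$ for $|z|\leq\sig^{-1/50}$. By Cauchy's estimates, when $|z|\leq\sig^{-1/25}$ the terms of its Taylor series of degree greater than $N$ add up to at most $C\sig^{2-N/50}=C\sig^{-K}$. By (\ref{5.6}), the first $N$ cumulants of $S$ differ negligibly from those of $n(A)-|A|/\pi$, and $Ee^{i\te S}$ differs negligibly from $\vf(\te)$. Taking $z=i\te$ we obtain Lemma \ref{lem4.1}. \qed

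\section{Regular sets: large frequencies}\label{sec6}

Let $\Phi$ be a function of $W$ with $|\Phi|=1$, and let $B$ be a Borel set. Denote by $\Phi'$ the value of $\Phi$ after the noise in $B$ has been replaced by an independent copy. The influence of $B$ on $\Phi$ is
\begin{equation}\label{6.1}
I(\Phi,B)=\tfrac12E|\Phi-\Phi'|^2=1-E\big|E(\Phi|\cF(B^c))\big|^2.
\end{equation}
It increases with $B$, and
\begin{equation}\label{6.2}
I(\Phi_1\overline{\Phi}_2,B)\leq2I(\Phi_1,B)+2I(\Phi_2,B).
\end{equation}
By (\ref{5.2}), $\cZ-v$ is the zero set generated by the white noise $e^{i\operatorname{Im}(v\bar u)}W(v+du)$. Therefore
\begin{equation}\label{6.3}
I(e^{i\te n(A+v)},B)=I(e^{i\te n(A)},B-v).
\end{equation}
The main step is the following lower bound.

\begin{lemma}\label{lem6.1}
Let $x\in\bbC$, $|v_0|\leq1$ and $|\te|\leq\pi$. Then, up to a negligible additive error,
\[
I\big(e^{i\te n(A)},D(x,r^3)\big)\geq c\te^2\big|(A\triangle(A+v_0))\cap D(x,1)\big|.
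\]
\end{lemma}

To prove it, write $h_v=\bbI_{A+v}-\bbI_A$ and for $l\geq0$ put
\[
v_l=2^{-l}v_0,\qquad D_l=D(x,1+3rl),\qquad m_l=\int_{D_l}|h_{v_l}|.
\]
Thus $m_0\leq\pi$ is the area appearing in the lemma. Let $\delta\in(0,1)$ be a small absolute constant, to be chosen below, and let $l\geq1$ be the least index with $m_l\leq\delta$. By (\ref{5.1}) such an index exists and $l\leq C_Lr$. In particular $D_l\subset D(x,r^3-1)$. Set
\[
v=v_l,\qquad h=h_v,\qquad B_0=D(x,2+3r(l-1)),\qquad B=B_0^r,
\]
and let
\[
G_0=\{h\neq0\}\cap B_0,\qquad G_1=\{h\neq0\}\cap D_l .
\]
Then $G_0\subset G_1$ and $|G_1|\leq\delta$. The identity $h_{2v}=h_v+h_v(\cdot-v)$ shows that $m_{l-1}\leq2|G_0|$. Either $l=1$ or $m_{l-1}>\delta$, and in both cases
\begin{equation}\label{6.4}
|G_0|\geq\delta m_0/2\pi .
\end{equation}

Replace the noise in $B$ by an independent copy, and denote the new counts by $n'$. By (\ref{5.1}), the functions $h\bbI_{D_l^c}$ and $\bbI_{G_0}$ satisfy (\ref{5.5}). They are integer valued, so we may round the variables given by Lemma \ref{lem5.1} to the nearest integer. Since $(D_l^c)^r$ is disjoint from $B$, the following two statements hold outside an event of negligible probability:
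\begin{itemize}
\item[(a)] $n(h\bbI_{D_l^c})=n'(h\bbI_{D_l^c})$;
\item[(b)] $n(G_0)$ coincides with a fixed function of the original noise in $B$.
\end{itemize}
The original noise in $B$ is independent of $n'$. So by (b), up to a negligible error,
\[
P\{n(G_0)\geq1,\ n'(G_1)\geq1\}\leq En(G_0)\,En'(G_1)\leq\delta|G_0|/\pi^2.
\]
On the other hand, since $\rho_2$ is bounded,
\[
P\{n(G_0)=n(G_1)=1\}\geq En(G_0)-E\big(n(G_0)(n(G_1)-1)\big)\geq|G_0|/\pi-C\delta|G_0|.
\]
We can therefore fix $\delta$ so that the event
\[
\{n(G_0)=n(G_1)=1,\ n'(G_1)=0\}
\]
has probability at least $|G_0|/2\pi$, up to a negligible error. When this event and (a) both occur, $n(h)-n'(h)=\pm1$. As $|e^{i\te}-1|\geq2|\te|/\pi$, it follows that $I(e^{i\te n(h)},B)\geq c\te^2|G_0|$, again up to a negligible error. Finally, $n(h)=n(A+v)-n(A)$, so (\ref{6.2}) and (\ref{6.3}) give
\[
I(e^{i\te n(h)},B)\leq2I(e^{i\te n(A)},B-v)+2I(e^{i\te n(A)},B)\leq4I\big(e^{i\te n(A)},D(x,r^3)\big).
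\]
Together with (\ref{6.4}) this proves Lemma \ref{lem6.1}. \qed

Now we can prove Lemma \ref{lem4.2}. By (\ref{2.3}) there is $v_0$ with $|v_0|\leq1$ and $d(v_0)\geq c\sig^2$. Put $\mu(x)=|(A\triangle(A+v_0))\cap D(x,1)|$, so that $\int\mu=\pi d(v_0)$. Averaging over translates of the lattice $4r^3\bbZ^2$, we find one on which
\begin{equation}\label{6.5}
\sum_x\mu(x)\geq c\sig^2/r^6.
\end{equation}
Below, $x$ runs over the points of this translate with $\mu(x)>0$. There are at most $C\sig^{2L+4}$ of them.

Let $B_x=D(x,r^3)$, and let $S_x$ be the sum of those $Y_j$ for which $D(j,r+1)$ meets $B_x$. Then $S_x$ depends only on the noise in $D(x,2r^3)$, and these discs are disjoint. The remainder $S-\sum_xS_x$ depends only on the noise outside $\bigcup_xB_x$. Given this outside noise, the $S_x$ are independent. Their conditional characteristic functions depend on the noise in the disjoint annuli $D(x,2r^3)\setminus B_x$, so these are independent too. By (\ref{6.1}),
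\[
|Ee^{i\te S}|\leq\prod_xE\big|E(e^{i\te S_x}|\cF(B_x^c))\big|\leq\exp\Big(-\frac12\sum_xI(e^{i\te S_x},B_x)\Big).
\]
Since $S-S_x$ is $\cF(B_x^c)$-measurable, $I(e^{i\te S_x},B_x)=I(e^{i\te S},B_x)$. By (\ref{5.6}), this differs negligibly from $I(e^{i\te n(A)},B_x)$, and $Ee^{i\te S}$ differs negligibly from $\vf(\te)$. Lemma \ref{lem4.2} now follows from Lemma \ref{lem6.1} and (\ref{6.5}). \qed

\section{General Borel sets case}\label{sec7}

It remains to prove Lemma \ref{lem4.3}. We begin with a quantitative form of the fact that two zeros can be moved if their sum is preserved. The qualitative statement is due to Ghosh and Peres \cite{GP}; see also \cite{Gh} for its version in terms of Palm measures.

Let $q:\bbC\to\bbC$ be a Borel function with $|q|\leq1$ and $1-q\in L^1$. Let $H$ be the space of entire functions $\phi$ with $\|\phi\|^2=\frac1\pi\int|\phi|^2e^{-|z|^2}<\infty$, and for $y\neq0$ let $H_y$ be the subspace of functions vanishing at $y$ and $-y$. Conditionally on $f(y)=f(-y)=0$, the function $f$ is distributed as $f_y=\sum\zeta_ie_i$, where $(e_i)$ is any orthonormal basis of $H_y$. Put $G_y(z)=f_y(z)/(z^2-y^2)$ and define
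\begin{equation}\label{7.1}
\Lambda(x+y,x-y)=\frac1{\pi^2(1-e^{-4|y|^2})}E\Big(\Omega_y(f_y)\prod_{z:\,G_y(z)=0}q(x+z)\Big),
\end{equation}
where $\Omega_y(\phi)=|\phi'(y)\phi'(-y)|^2e^{-2|y|^2}$. Then $|\Lambda|\leq\rho_2\leq C$, and for integrable $\alpha$,
\begin{equation}\label{7.2}
E\sum_{w,u\in\cZ,\,w\neq u}\alpha(w,u)\prod_{z\in\cZ\setminus\{w,u\}}q(z)=\iint\alpha(w,u)\Lambda(w,u)dwdu.
\end{equation}
This is the weighted Kac--Rice formula (see Chapter 6 of \cite{AW}), combined with the invariance of $f$ under translations. Being an identity between measures, it extends from continuous weights to Borel ones.

\begin{lemma}\label{lem7.1}
There are absolute constants $c,C>0$ such that if $R\geq4$, $R\leq|w-u|\leq2R$ and $\ve\in\bbC$ satisfies $R|\ve|\leq c$, then
\[
|\Lambda(w+\ve,u-\ve)-\Lambda(w,u)|\leq C(R|\ve|)^{1/2}.
\]
\end{lemma}

In the notation of (\ref{7.1}), we keep $x$ fixed and replace $y$ by $y'=y+\ve$, where $R/2\leq|y|\leq R$. The conditional variance of $f(z)$ given $f(y)=0$ is $e^{|z|^2}(1-e^{-|z-y|^2})$, and further conditioning can only decrease it. Hence
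\begin{equation}\label{7.3}
e^{-|z|^2}\sum_i|e_i(z)|^2\leq\min(1,|z-y|^2,|z+y|^2).
\end{equation}
Consider the operator $J\phi=\phi/(z^2-y^2)$ from $H_y$ to $H$. On the half-plane of points closer to $y$ than to $-y$ we have $|z+y|\geq\max(1,|z-y|)$, and symmetrically on the other half-plane. So (\ref{7.3}) bounds the Hilbert--Schmidt norm of $J$:
\[
\|J\|_{HS}^2\leq\frac2\pi\int\min(1,|z|^{-4})dz\leq C.
\]
The map
\[
T\phi=\frac{z^2-y'^2}{z^2-y^2}\,\phi=\phi+(y^2-y'^2)J\phi
\]
is thus a bijection from $H_y$ onto $H_{y'}$ with $\|T^*T-\mathrm{Id}\|_{HS}\leq CR|\ve|\leq\frac12$.

Choose the $e_i$ to be eigenvectors of $T^*T$, with eigenvalues $\tau_i$. Then $e_i'=\tau_i^{-1/2}Te_i$ is an orthonormal basis of $H_{y'}$. We have $Tf_y=\sum\tau_i^{1/2}\zeta_ie_i'$, while $f_{y'}$ is distributed as $\sum\zeta_ie_i'$. The relative entropy of the first law with respect to the second is at most
\[
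\sum_i(\tau_i-1-\log\tau_i)\leq C(R|\ve|)^2.
\]
By Pinsker's inequality, their total variation distance is at most $CR|\ve|$.

Next we compare the weights. By (\ref{7.3}), the Gaussian entire functions
\[
\Gamma_\pm(z)=2zG_y(z)e^{\mp z\bar y+|y|^2/2}
\]
have uniformly bounded variance on $D(\pm y,1)$. By Cauchy's formula, $\Gamma_\pm(\pm y')-\Gamma_\pm(\pm y)$ has variance at most $C|\ve|^2$. Since $Tf_y=(z^2-y'^2)G_y$,
\[
\Omega_y(f_y)=|\Gamma_+(y)\Gamma_-(-y)|^2,\qquad\Omega_{y'}(Tf_y)=|\Gamma_+(y')\Gamma_-(-y')|^2e^{-2|\ve|^2}.
\]
Hence $E|\Omega_{y'}(Tf_y)-\Omega_y(f_y)|\leq C|\ve|$. Both variables have bounded second moments, and the same holds for $\Omega_{y'}(f_{y'})$.

By the total variation bound and the Cauchy--Schwarz inequality, we may replace $f_{y'}$ by $Tf_y$ in the formula (\ref{7.1}) for $\Lambda(x+y',x-y')$ at a cost of $C(R|\ve|)^{1/2}$. After this replacement, the product runs over the zeros of $G_y$, exactly as in $\Lambda(x+y,x-y)$. The weights differ by $O(|\ve|)$ in $L^1$, and the factors in front of the expectations differ by $O(|\ve|)$. Lemma \ref{lem7.1} is proved. \qed

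Now take a square grid of mesh $\eta$. Let $p$ be the function which on each cell $Q$ equals $p_Q=|A\cap Q|/\eta^2$. Fix $\te$, and for $0\leq t\leq1$ put
\[
q_t=1+(e^{i\te}-1)\big((1-t)\bbI_A+tp\big),\qquad\Pi(t)=E\prod_{z\in\cZ}q_t(z).
\]
Then $|q_t|\leq1$, $\|1-q_t\|_1\leq2a$ and $\Pi(0)=Ee^{i\te n(A)}$. The function $\dot q=q_1-q_0$ has zero integral over each cell, and $\|\dot q\|_1\leq4a$. We claim that
\begin{equation}\label{7.4}
|\Pi(1)-\Pi(0)|\leq Ca^2\eta^{1/3}.
\end{equation}

The derivative of the product is dominated by $n(|\dot q|)$, so
\begin{equation}\label{7.5}
\Pi'(t)=E\sum_{w\in\cZ}\dot q(w)\prod_{z\in\cZ\setminus\{w\}}q_t(z).
\end{equation}
To use Lemma \ref{lem7.1} we must supply $w$ with a second zero. Let $R=\eta^{-1/3}$ and $U=\{z:R\leq|z|\leq2R\}$. Expressing $\rho_2$ and $\rho_3$ through the truncated functions, we find that the mean of $\sum_{w\in\cZ}|\dot q(w)|(n(w+U)-|U|/\pi)^2$ equals
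\[
\|\dot q\|_1\Big(\int_U\rho_2(0,u)du+\int_U\int_U\big(\tfrac1\pi\rho_2^T(u,u')+\rho_3^T(0,u,u')\big)dudu'\Big).
\]
By (\ref{2.2}) this is at most $CaR^2$. So, by the Cauchy--Schwarz inequality, inserting the factor $\pi n(w+U)/|U|$ into the sum in (\ref{7.5}) changes the expectation by at most $Ca/R$. By (\ref{7.2}) with $q=q_t$, the new expression equals
\[
\frac\pi{|U|}\int\dot q(w)\int_{w+U}q_t(u)\Lambda(w,u)dudw.
\]
Replacing the factor $q_t(u)$ by $1$ costs at most $Ca^2/R^2$. Thus
\[
\Pi'(t)=\pi\int\dot q(w)\Theta(w)dw+O(a^2/R),\qquad\Theta(w)=\frac1{|U|}\int_{w+U}\Lambda(w,u)du.
\]
For $|\ve|\leq2\eta$ and $\eta_0$ small, Lemma \ref{lem7.1} and the boundedness of $\Lambda$ give
\[
\Theta(w+\ve)=\frac1{|U|}\int_{w+2\ve+U}\Lambda(w+\ve,u-\ve)du=\Theta(w)+O(\eta^{1/3}).
\]
So $\Theta$ oscillates by $O(\eta^{1/3})$ on each cell. Since $\dot q$ integrates to zero over each cell, $|\Pi'(t)|\leq Ca^2\eta^{1/3}$, and (\ref{7.4}) follows.

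Finally, let $A'$ be the random set that contains each cell $Q$ with probability $p_Q$, the choices being independent of each other and of $f$. Put $\Psi(\te)=E(e^{i\te n(A')}|A')$. If $\tilde n$ counts the zeros of an independent copy of $f$, then
\begin{align*}
E|\Psi(\te)|^2&=E\prod_Q\big(1+p_Q(e^{i\te(n(Q)-\tilde n(Q))}-1)\big),\\
|\Pi(1)|^2&=E\prod_Q\big(1+p_Q(e^{i\te}-1)\big)^{n(Q)}\big(1+p_Q(e^{-i\te}-1)\big)^{\tilde n(Q)}.
\end{align*}
All factors have modulus at most $1$. Let $\nu_Q=n(Q)+\tilde n(Q)$. The two factors corresponding to $Q$ coincide if $\nu_Q\leq1$, and otherwise they differ by at most $4p_Q\nu_Q$. Since $E\nu_Q(\nu_Q-1)\leq C\eta^4$ and $\sum_Qp_Q=a\eta^{-2}$, we obtain $E|\Psi(\te)|^2=|\Pi(1)|^2+O(a\eta^2)$. In the same way, $E\Psi(\te)=\Pi(1)+O(a\eta^2)$. Combining these two estimates with (\ref{7.4}), we get
\[
E\big|\Psi(\te)-Ee^{i\te n(A)}\big|^2\leq Ca^4\eta^{2/3}
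\]
for every $\te$. By Parseval's identity,
\[
E\sum_k\big(P\{n(A')=k|A'\}-P\{n(A)=k\}\big)^2\leq Ca^4\eta^{2/3}.
\]
Also $E|A'|=a$. By Markov's inequality there is a realization of $A'$ for which $|A'|\leq3a$ and the last sum is at most $3Ca^4\eta^{2/3}$. This proves Lemma \ref{lem4.3}, and with it Theorem \ref{thm2.2}. \qed

\end{document}
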